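\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{\mathrm{index}_A}
\newcommand{\nul}{\mathrm{nullity}_A}
\numberwithin{equation}{section}
\title{The Morse index of five families of triply periodic\\ minimal surfaces via Legendre's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ejiri and Shoda found the Morse indices, nullities, and signatures of the H, rPD, tP, tD, and tCLP families by a numerical study of two matrices of sizes nine and eighteen. We give a short proof of their results for all values of the parameters. A single integral identity shows that the smaller matrix determines the index and the nullity. For the first four families, symmetry splits this matrix into blocks of size at most three, whose signs follow from comparison arguments for Legendre's equation. No homology basis has to be constructed. Numerical evaluation serves only to locate five constants, after their existence and uniqueness have been proved.
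\end{abstract}

\section{Introduction}

For a compact oriented minimal surface in a flat three-torus, the Morse index $\ind$ counts the negative eigenvalues of the Jacobi operator, and the nullity $\nul$ is the dimension of its kernel. This paper determines these numbers, together with Ejiri's signature, for five classical families of genus three.

Ross \cite{Ross} proved that the P surface, the D surface, and the gyroid are stable under volume preserving variations, so that they have index one. Montiel and Ros \cite{MR} treated Gauss maps whose branch values lie on a great circle, which covers the index and the nullity of the tCLP family. Ejiri \cite{Ej1,Ej2} used an energy function on Teichm\"uller space to reduce the general problem to two matrices of periods. Ejiri and Shoda \cite{ES} worked out these matrices from an explicit homology basis for each family. They read off the degenerate parameters from graphs of a determinant and computed eigenvalues at sample points. Their results are the input for the bifurcation theorems of \cite{KPS}, and one of the bifurcations is studied through elliptic integrals in \cite{CW}. A related family of genus two is treated in \cite{NS}. Recently Chen, Huang, and Xu \cite{CHX} expressed the index and the nullity of a large class of harmonic maps through a period form.

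We now fix notation. Let $P$ be a polynomial of degree seven or eight with simple roots, and let $M$ be the compact Riemann surface $w^2=P(z)$. Our surfaces are given by
\begin{equation}\label{weier}
\Re\int e^{i\vartheta}\,(1-z^2,\ i(1+z^2),\ 2z)^t\,\frac{dz}{w},
\end{equation}
with $e^{i\vartheta}=i$ for H and rPD, and $e^{i\vartheta}=1$ for tP and tCLP. The tD surfaces are the conjugates of the tP surfaces. Let $(Z_1,Z_2)$ be the matrices of complex $A$- and $B$-periods of the integrand. Differentiate this pair in nine directions: move five of the eight branch values, multiply by scalars, and multiply by elements of $SO(3,\mathbb C)$. Let $W$ be the Gram matrix of the nine derivatives for the Hermitian form
\[
\eta((Z_1,Z_2),(Z_1',Z_2'))=-i\operatorname{tr}\bigl(Z_2^t\overline{Z_1'}-Z_1^t\overline{Z_2'}\bigr).
\]
The \emph{signature} $(p,q)$ records the numbers of positive and negative eigenvalues of $W$. The following statements are those of \cite{ES}.

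\begin{main}[H family]
Let $P=z(z^3-a^3)(z^3-a^{-3})$ with $0<a<1$. There are $a_1\approx0.49701$ and $a_2\approx0.71479$ for which the following table holds.
\[
\begin{array}{c|ccccc}
a&(0,a_1)&a_1&(a_1,a_2)&a_2&(a_2,1)\\ \hline
\ind&2&1&1&1&3\\
\nul&3&4&3&5&3\\
(p,q)&(5,4)&(4,4)&(4,5)&(4,3)&(6,3)
\end{array}
\]
\end{main}

\begin{main}[rPD family]
Let $P=z(z^3-a^3)(z^3+a^{-3})$ with $0<a\le1$. There is $a_1\approx0.494722$ for which the following table holds.
\[
\begin{array}{c|ccc}
a&(0,a_1)&a_1&(a_1,1]\\ \hline
\ind&2&1&1\\
\nul&3&4&3\\
(p,q)&(5,4)&(4,4)&(4,5)
\end{array}
\]
\end{main}

In both families the parameters $a$ and $1/a$ give the same curve, up to $z\mapsto-z$ and a constant factor in $P$. So the range $a>1$ is covered too.

\begin{main}[tP family, tD family]
Let $P=z^8+az^4+1$ with $a>2$. There are $a_1\approx7.40284$ and $a_2\approx28.7783$ for which the following table holds.
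\[
\begin{array}{c|ccccc}
a&(2,a_1)&a_1&(a_1,a_2)&a_2&(a_2,\infty)\\ \hline
\ind&2&1&1&1&2\\
\nul&3&4&3&4&3\\
(p,q)&(5,4)&(4,4)&(4,5)&(4,4)&(5,4)
\end{array}
\]
\end{main}

\begin{main}[tCLP family]
Let $P=z^8+az^4+1$ with $-2<a<2$. Then $\ind=\nul=3$ and $(p,q)=(6,3)$.
\end{main}

Section~2 shows that $\ind=p-3$ and $\nul=12-p-q$. We claim no novelty for these formulas. The second is Ejiri's, and both are in substance special cases of \cite[Proposition~2.15]{CHX}, which is also proved by completing a square. We include a direct proof, since in our situation it is short. The main simplification is in Sections~3 and~4, where $W$ is split into small blocks and their signatures are found for all parameters. The appendix proves the two lemmas on Legendre functions that we use, and locates the five constants. No result of \cite{Ej1,Ej2,ES,CHX} is assumed.

\section{A formula for the Morse index and the nullity}

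For smooth closed $1$-forms on $M$ put
\[
\langle\xi,\xi'\rangle=\frac i2\int_M\xi\wedge\overline{\xi'},\qquad N(\xi)=\langle\xi,\xi\rangle,
\]
with summation over components if the forms are vector valued. This indefinite pairing depends only on periods, so it extends to differentials of the second kind. The words \emph{even} and \emph{odd} refer to the involution $j(z,w)=(z,-w)$. All holomorphic $1$-forms are odd.

Let $\mathcal P$ be the nine-dimensional space of polynomials of degree at most eight. For $R\in\mathcal P$ set
\[
\Phi=(1,\sqrt2\,z,z^2),\qquad \theta_R=\frac{R\,\Phi\,dz}{w^3},\qquad h(R)=N(\theta_R).
\]
The form $\theta_R$ has at most double poles at the branch points and no other poles. It has no residues because it is odd. The form $\theta_P$ is holomorphic and has no zeros. In the chart $(1/z,w/z^4)$ the constructions of this section keep their shape, up to a sign and the order of the components. We therefore make local computations only at finite $z$.

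\begin{lemma}\label{sig}
The Hermitian form $h$ has signature $(p,q)$.
\end{lemma}

\begin{proof}
Riemann's bilinear relation gives $\eta=2\langle\ ,\ \rangle$. The integrand of \eqref{weier} is $\sqrt2$ times a constant unitary transform of $\theta_P$, so we may differentiate the periods of $\theta_P$ instead. Their derivative along $P+tR$ is given by $-\theta_R/2$. Now $SO(3,\mathbb C)$ is the image of $SL(2,\mathbb C)$ acting on quadratic polynomials. By a change of variable, its action on the periods amounts to a M\"obius substitution in the binary octic $P$. Such substitutions move the three remaining branch values freely. Hence the nine directions correspond to a basis of $\mathcal P$.
\end{proof}

In particular $(p,q)$ is independent of $\vartheta$. It is also unchanged if $P$ is multiplied by a constant, or $z$ by a constant of modulus one.

\begin{theorem}\label{index}
We have $\ind=p-3$ and $\nul=12-p-q$.
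\end{theorem}

\begin{proof}
Put $\rho=|\Phi|^2=(1+|z|^2)^2$. Functions are integrated over $M$ against $\frac i2dz\wedge d\bar z$. Since $z$ is the Gauss map, the second variation of area is $4\int(|u_z|^2-2|u|^2/\rho)$. Thus $\ind$ and $\nul$ count the eigenvalues $\lambda<2$ and $\lambda=2$ of
\[
-\rho\,u_{z\bar z}=\lambda u .
\]
This is the eigenvalue problem of the pulled back spherical metric. Its spectrum is discrete and its eigenfunctions are smooth. Even eigenfunctions come from the sphere, whose spectrum is $0,2,2,2,6,\dots$. Hence $\ind=1+\mu$ and $\nul=3+\nu$, where $\mu$ and $\nu$ are the contributions of odd functions. We must show that
\begin{equation}\label{goal}
p=4+\mu,\qquad 9-q=4+\mu+\nu .
\end{equation}

\emph{Step 1: an auxiliary form.} Near a branch point write $z=z_i+\zeta^2$. Let $\mathcal A$ be the space of odd functions $v$ such that $v\Phi$ is smooth away from the branch points, and $v=\beta_i/\zeta+(\text{smooth})$ near each of them, with $\beta_i\in\mathbb C$. Then $v\,dz$ and $\bar\partial(v\Phi)$ extend smoothly to $M$, so
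\[
J(v)=\int\bigl(\rho|v_{\bar z}|^2-2|v|^2\bigr)
\]
is finite. By the Hodge decomposition $v=v_0+u_z$, where $v_0\,dz$ is holomorphic and $u$ is smooth and odd. Expand $u=\sum u_l$ in odd eigenfunctions, with eigenvalues $\lambda_l>0$. Parseval's identity gives
\[
J(v)=-2\int|v_0|^2+\sum_l\lambda_l(\lambda_l-2)\int|u_l|^2/\rho .
\]
Conversely, every such $v_0$ lies in $\mathcal A$. So does $u_z$ for every odd eigenfunction $u$, because $u_z=O(1/|\zeta|)$ and $\bar\partial(u_z)=-\lambda u\,d\bar z/\rho$ is smooth. Therefore $J$ is negative definite on a subspace $\mathcal A_-$ of dimension $3+\mu$, and negative semidefinite on a subspace $\mathcal A_0\supset\mathcal A_-$ of dimension $3+\mu+\nu$. Both dimensions are maximal.

\emph{Step 2: the identity.} Call $(R,v)\in\mathcal P\times\mathcal A$ \emph{matched} if $\xi=\theta_R-d(v\Phi)$ is smooth. Comparing double poles, this says that each of the eight values $R(z_i)$ is a fixed non-zero multiple of $\beta_i$. So every $R$ is matched with some $v$. By interpolation, every $v$ is matched with some $R$, which is unique modulo $P$.

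We have $\Phi_z=(\rho_z/\rho)\Phi+\Psi$ with $\Psi\perp\Phi$ and $|\Psi|^2=2$. Hence
\[
\xi=(s\Phi-v\Psi)\,dz-v_{\bar z}\Phi\,d\bar z,\qquad s=\frac R{w^3}-\frac{(\rho v)_z}{\rho}.
\]
Since $\xi$ and $\theta_R$ have the same periods, every matched pair satisfies
\begin{equation}\label{square}
h(R)=\int\rho|s|^2-J(v).
\end{equation}
Note also that $s=0$ if and only if $\xi\wedge\overline{\theta_P}=0$. Moreover, as $\theta_P$ has no zeros, $v\mapsto v\Phi\cdot\overline{\theta_P}$ is a bijection from $\{v\in\mathcal A:\text{all }\beta_i=0\}$ onto the smooth even $(0,1)$-forms.

\emph{Step 3: lower bounds.} Suppose that $(0,v)$ is matched and $J(v)\le0$. Then $s=0$ by \eqref{square}, so $v\Phi\cdot\overline{\theta_P}$ is closed. It is then antiholomorphic and even, and so $v=0$. Thus the matched pairs with $v\in\mathcal A_0$ project injectively onto a subspace of $\mathcal P$ of dimension $4+\mu+\nu$. By \eqref{square}, $h\ge0$ there, and $h$ is positive definite on the subspace of dimension $4+\mu$ where $v\in\mathcal A_-$. This proves ``$\ge$'' in both parts of \eqref{goal}.

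\emph{Step 4: upper bounds.} Since $h(P)>0$, the $h$-orthogonal complement $P^\perp$ has dimension eight and signature $(p-1,q)$. Let $(R,v)$ be matched with $R\in P^\perp$. The even $2$-form $\xi\wedge\overline{\theta_P}$ has integral zero, so it equals $d\bar\partial\phi$ for a smooth even function $\phi$. Add to $v$ the function $v_1$ with $v_1\Phi\cdot\overline{\theta_P}=\bar\partial\phi$. The new pair has $s=0$. Doing this for a basis gives a linear map $P^\perp\ni R\mapsto v\in\mathcal A$ with $h(R)=-J(v)$. It is injective because $R=w^3(\rho v)_z/\rho$. By Step~1, $p-1\le3+\mu$ and $8-q\le3+\mu+\nu$.
\end{proof}

\section{Key matrices}

Apart from tCLP, which is treated directly in \S\ref{clp}, we put all the families in the form
\[
P=z^4(z^n+z^{-n}-2b),\qquad b\ne\pm1 .
\]
For this, replace $z$ by $-iz$ in rPD and by $e^{\pi i/4}z$ in tP, and drop a constant factor. The data are as follows, with $0<r\le1$ and $c=(r^{-1}+\varepsilon r)/2$.
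\[
\begin{array}{c|ccccc}
&n&\varepsilon&r&b&\text{range of }c\\ \hline
\text{H}&3&1&r=a^3&c&(1,\infty)\\
\text{rPD}&3&-1&r=a^3&ic&[0,\infty)\\
\text{tP, tD}&4&1&r+r^{-1}=a&c&(1,\infty)
\end{array}
\]
A prime denotes $d/db$ and a dot denotes $d/dc$. From now on we multiply $\langle\ ,\ \rangle$, and with it $N$ and $h$, by $n/2$.

\subsection{The blocks}

Put $\omega_m=z^{m+1}dz/w$, so that $\omega_m'=z^{m+5}dz/w^3$.

\begin{lemma}\label{rec}
Modulo exact forms, $\omega'_{m\pm n}-b\,\omega_m'=\bigl(\frac12\pm\frac mn\bigr)\omega_m$.
\end{lemma}

\begin{proof}
The sum of the two relations follows from $w^2=P$. Their difference follows from $d(z^{m+2}/w)=m\omega_m-\frac n2(\omega'_{m+n}-\omega'_{m-n})$.
\end{proof}

For $k=0,1$ put $\alpha_k=\frac12-\frac kn$ and $\psi_k=\omega_{k-n}$. We omit $k$ in statements valid for both values. Lemma~\ref{rec} gives $\psi'-b\omega'=\alpha\omega$ and $b\psi'-\omega'=\alpha\psi$. Hence, in cohomology,
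\begin{equation}\label{PF}
\psi=b\,\omega+(b^2-1)\omega'/\alpha,\qquad ((b^2-1)\omega')'+\alpha(1-\alpha)\omega=0 .
\end{equation}

Represent the monomial $z^{m+4}$, $|m|\le4$, by the triple $e_m=(\omega'_{m-1},\omega'_m,\omega'_{m+1})$. Then $h$ becomes
\[
h(\xi_1,\xi_2,\xi_3)=N(\xi_1)+2N(\xi_2)+N(\xi_3).
\]
The automorphism $(z,w)\mapsto(e^{2\pi i/n}z,e^{4\pi i/n}w)$ multiplies $\omega_m'$ by $e^{2\pi im/n}$. So $h$ is the orthogonal sum of its restrictions $h_l$ to the spans of the $e_m$ with $m\equiv l\pmod n$. The automorphism $\sigma(z,w)=(1/z,-w/z^4)$ exchanges $\omega_m$ with $\omega_{-m}$ and $\omega'_m$ with $\omega'_{-m}$. Therefore $h_{-1}\cong h_1$, and
\begin{equation}\label{split}
h\cong h_0\oplus h_1\oplus h_1\quad(n=3),\qquad h\cong h_0\oplus h_1\oplus h_1\oplus h_2\quad(n=4).
\end{equation}

Within a block, we may apply $\pm\sigma^*$ to one slot of the triples without changing $h$. We apply $\sigma^*$ to the first slot in $h_0$, and $-\sigma^*$ to the third slot in $h_1$ and $h_2$. Lemma~\ref{rec} then gives the following vectors. They form bases of the blocks because $b^2\ne1$.
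\[
\begin{array}{l|l|l}
h_0&e_n+e_{-n}-2be_0&(\omega_1,\omega_0,\omega_1)\\
&\dot b\,e_0&(\dot\omega_1,\dot\omega_0,\dot\omega_1)\\
&\frac n2(e_n-e_{-n})&(-\omega_1,0,\omega_1)\\ \hline
h_1\ (n=3)&\frac12(e_4-8be_1+7e_{-2})&t_1=(2\omega_0,\omega_1,0)\\
&6(e_{-2}-be_1)&t_2=(3\omega_0,\omega_1,\psi_1)\\
&6(be_{-2}-e_1)&t_3=(3\psi_0,\psi_1,\omega_1)\\ \hline
h_1\ (n=4)&4(e_{-3}-be_1)&t_4=(2\omega_0,\omega_1,0)\\
&4(be_{-3}-e_1)&t_5=(2\psi_0,\psi_1,0)\\ \hline
h_2\ (n=4)&4(e_{-2}-be_2)&t_6=(\omega_1,0,\psi_1)\\
&4(be_{-2}-e_2)&t_7=(\psi_1,0,\omega_1)
\end{array}
\]

\subsection{The entries}

For $0<\gamma<1$ and $0<\alpha\le\frac12$ define
\begin{equation}\label{Q}
\begin{gathered}
Q_\gamma=\int_0^1\frac{(ru)^\gamma\,du}{u\sqrt{(1-u)(1-\varepsilon r^2u)}},\\
f=\tan(\pi\alpha)\,(Q_\alpha-Q_{1-\alpha}),\qquad g=Q_\alpha+Q_{1-\alpha}.
\end{gathered}
\end{equation}
At $\alpha=\frac12$ we define $f$ as the limit. The functions $f$ and $g$ are positive, since $ru<1$. We write $f_k,g_k$ when $\alpha=\alpha_k$, and we put
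\[
[y_1,y_2]=(c^2-\varepsilon)(y_1\dot y_2-\dot y_1y_2).
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{gram}
The functions $f$ and $g$ solve
\begin{equation}\label{leg}
\frac d{dc}\bigl((c^2-\varepsilon)\dot y\bigr)+\alpha(1-\alpha)y=0,
\end{equation}
and $[g,f]=2\pi$. For $x_1,x_2\in\mathbb C$,
\[
N(x_1\omega+x_2\dot\omega)=\Re\bigl\{(x_1f+x_2\dot f)\overline{(x_1g+x_2\dot g)}\bigr\}.
\]
\end{lemma}

Set
\[
U=c+\frac{(c^2-\varepsilon)\dot f}{\alpha f},\qquad
V=c+\frac{(c^2-\varepsilon)\dot g}{\alpha g},\qquad
\hat\psi=c\,\omega+\frac{(c^2-\varepsilon)\dot\omega}{\alpha}.
\]
By \eqref{PF}, $\psi=\hat\psi$ if $\varepsilon=1$, and $\psi=i\hat\psi$ if $\varepsilon=-1$. Lemma~\ref{gram} becomes
\begin{equation}\label{UV}
\begin{gathered}
N(x_1\omega+x_2\hat\psi)=fg\,\Re\bigl\{(x_1+x_2U)\overline{(x_1+x_2V)}\bigr\},\\
fg\,(U-V)=2\pi/\alpha .
\end{gathered}
\end{equation}
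In particular, for real $x$ we have $N(\hat\psi-x\omega)<0$ exactly when $V<x<U$.

\begin{lemma}\label{mono}
{\rm(i)} Let $\varepsilon=1$. Then $U$ increases and $V$ decreases strictly with $c$, and both tend to $1$ as $c\to1$. Moreover $V<r$, and $V_1\to-\infty$ as $c\to\infty$.

{\rm(ii)} Let $\varepsilon=-1$. Then $V_0<0<U_0$, $V_1<-1/\sqrt2$, and $U_1>1/\sqrt2$.

{\rm(iii)} In both cases $[f_0,g_1]<0<[g_0,f_1]$ near the left end of the range of $c$.
\end{lemma}

\section{Morse indices and nullities}

By Theorem~\ref{index} it suffices to find the signatures of the blocks. We begin with the block common to all cases.

\begin{lemma}\label{h0}
The function $[f_0,g_1]$ has exactly one zero $c_0$. The signature of $h_0$ is $(2,1)$, $(2,0)$, or $(3,0)$ according as $c<c_0$, $c=c_0$, or $c>c_0$.
\end{lemma}

\begin{proof}
The first and third basis vectors are holomorphic, hence positive, and the third is orthogonal to the other two. By Lemma~\ref{gram}, the Gram matrix of the first two is the symmetric part of
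\[
2\begin{pmatrix}f_0&g_1\\ \dot f_0&\dot g_1\end{pmatrix}
\begin{pmatrix}g_0&\dot g_0\\ f_1&\dot f_1\end{pmatrix}.
\]
This product is already symmetric, because $[g_0,f_0]=[g_1,f_1]$. So the Gram determinant has the sign of $[f_0,g_1]\,[g_0,f_1]$.

If $y_k$ solves \eqref{leg} with $\alpha=\alpha_k$, then Sturm's identity reads
\[
\frac d{dc}[y_0,y_1]=\frac{y_0y_1}{n^2}.
\]
Hence both factors increase strictly. By Lemma~\ref{mono}(iii), the second is always positive and the first starts out negative. The first tends to $+\infty$, since \eqref{Q} gives $f_0g_1\ge C/c$ for large $c$, with $C>0$.
\end{proof}

\subsection{H family}

Here $V<1<U$, so $h(t_3-t_2)<0<h(t_1)$. Hence $h_1$ has signature $(2,1)$, $(1,1)$, or $(1,2)$ according as its determinant is negative, zero, or positive. By \eqref{UV}, the Gram matrix of $t_1,t_2,t_3$ is the symmetric part of $XDY^t$, where $D=\operatorname{diag}(f_0g_0,\,2f_1g_1,\,f_1g_1)$ and
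\[
X=\begin{pmatrix}2&1&0\\3&1&U_1\\3U_0&V_1&1\end{pmatrix},\qquad
Y=\begin{pmatrix}2&1&0\\3&1&V_1\\3V_0&U_1&1\end{pmatrix}.
\]
Again the product is already symmetric, because $f_1g_1(U_1-V_1)=3f_0g_0(U_0-V_0)$. We have
\[
\det X=U_1(3U_0-2V_1)-1>0,\qquad \det Y=V_1(3V_0-2U_1)-1 .
\]

As long as $V_1\ge0$ we have $\det Y<0$, since $V_1<1$ and $3V_0-2U_1<1$. Beyond the unique zero of $V_1$, write
\[
\det Y=V_1E,\qquad E=3V_0-2U_1-1/V_1 .
\]
Each of the three terms of $E$ decreases strictly. At the zero of $V_1$, the function $E$ starts from $+\infty$. For large $c$ it is negative, because $E<3r-2-1/V_1$. So $E$ has exactly one zero $c_*$ in this interval. The signature of $h_1$ is $(2,1)$, $(1,1)$, or $(1,2)$ according as $c<c_*$, $c=c_*$, or $c>c_*$.

Let $a_1$ and $a_2$ correspond to $c_0$ and $c_*$. They are located in \S\ref{const}, which shows that $c_*<c_0$. By \eqref{split} and Lemma~\ref{h0}, as $c$ increases $(p,q)$ takes in turn the values
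\[
(6,3),\quad(4,3),\quad(4,5),\quad(4,4),\quad(5,4).
\]
Since $c$ is a decreasing function of $a$, Main Theorem~1 follows.

\subsection{rPD family}

Now $\psi=i\hat\psi$. For $x_1,x_2\in\mathbb C$, the value of $h$ at $x_1(2t_2-3t_1)-ix_2t_3$ is
\begin{align*}
&9|x_2|^2N(\hat\psi_0)+2N(x_2\hat\psi_1-x_1\omega_1)+N(2x_1\hat\psi_1-x_2\omega_1)\\
&\qquad=9|x_2|^2N(\hat\psi_0)+\sum_\pm\bigl|x_2\pm\sqrt2\,x_1\bigr|^2\,N\bigl(\hat\psi_1\mp\omega_1/\sqrt2\bigr),
\end{align*}
by the parallelogram law. This is negative definite by \eqref{UV} and Lemma~\ref{mono}(ii). As $h(t_1)>0$, the signature of $h_1$ is always $(1,2)$. Thus $(p,q)$ is $(4,5)$, $(4,4)$, or $(5,4)$ according as $c<c_0$, $c=c_0$, or $c>c_0$. This proves Main Theorem~2, with $a_1$ corresponding to $c_0$.

\subsection{tP family, tD family}

Since $V<1<U$, we have $h(t_5-t_4)<0<h(t_4)$. So $h_1$ has signature $(1,1)$. In $h_2$ the two vectors $t_7\pm t_6$ are orthogonal, and
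\[
h(t_7\pm t_6)=2f_1g_1(U_1\pm1)(V_1\pm1).
\]
The lower sign always gives a negative value. By Lemma~\ref{mono}(i), $V_1+1$ has exactly one zero $c_*$. The signature of $h_2$ is $(1,1)$, $(0,1)$, or $(0,2)$ according as $c<c_*$, $c=c_*$, or $c>c_*$.

Put $a_1=2c_*$ and $a_2=2c_0$. By \S\ref{const}, $a_1<14<a_2$. As $a$ increases, $(p,q)$ therefore takes in turn the values
\[
(5,4),\quad(4,4),\quad(4,5),\quad(4,4),\quad(5,4).
\]
This proves Main Theorem~3.

\subsection{tCLP family}\label{clp}

Here we find the index first, by comparing with Dirichlet and Neumann problems in the manner of Montiel and Ros \cite{MR}. The isometric involution $\tau(z,w)=(1/\bar z,\bar w/\bar z^4)$ commutes with $j$. The eight roots of $P$ lie on $|z|=1$, so a lift of the hemisphere $|z|\le1$ is a fundamental domain for the group generated by $j$ and $\tau$. On its boundary, $(w/z^2)^2$ is real and changes sign at each root. Hence the eight boundary arcs are fixed alternately by $\tau$ and by $j\tau$. The odd spectrum is therefore the union of the spectra of two problems on the hemisphere. Each has Dirichlet conditions on four alternate arcs and Neumann conditions on the others.

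Let $\lambda_1\le\lambda_2$ be the first two eigenvalues of either problem. The height function is admissible and has Rayleigh quotient $2$, but it violates the Neumann condition. Hence $\lambda_1<2$. If $\lambda_2\le2$, some non-zero admissible function has mean zero and Rayleigh quotient at most $2$. The Neumann spectrum of the hemisphere is $0,2,2,6,\dots$, so this function is a combination of the two horizontal coordinates. Such a function cannot vanish on a boundary arc. Hence $\lambda_2>2$.

Thus $\ind=1+2=3$ and $\nul=3$. Theorem~\ref{index} gives $(p,q)=(6,3)$, which proves Main Theorem~4.

\section{Appendix (Legendre functions and the five constants)}

Put $S=(r^{-1}-\varepsilon r)/2$ and $L(y)=d\log y/d\log r$. Then $S^2=c^2-\varepsilon$ and $\dot y/y=-L(y)/S$, so that
\begin{equation}\label{L}
\begin{gathered}
U=c-SL(f)/\alpha,\qquad V=c-SL(g)/\alpha,\\
[y_1,y_2]=Sy_1y_2\,\bigl(L(y_1)-L(y_2)\bigr).
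\end{gathered}
\end{equation}
For $r<1$, expanding \eqref{Q} gives, in terms of the beta function,
\begin{equation}\label{series}
Q_\gamma=B(\gamma,\tfrac12)\,r^\gamma F_\gamma,\qquad
F_\gamma=\sum_{l\ge0}\frac{(\frac12)_l\,(\gamma)_l}{l!\,(\gamma+\frac12)_l}\,(\varepsilon r^2)^l .
\end{equation}

\subsection{Proof of Lemma~\ref{gram}}

For $\varepsilon=1$, \eqref{series} is the classical series of the Legendre function of the second kind of degree $\gamma-1$ \cite[Chapter~III]{HTF}. Passing to $\varepsilon=-1$ amounts to replacing $r$ by $-ir$, hence $c$ by $ic$, and multiplying $Q_\gamma$ by a constant of modulus one. So $f$ and $g$ solve \eqref{leg}, and $[g,f]$ is constant. Letting $r\to0$ gives
\[
[g,f]=(1-2\alpha)\tan(\pi\alpha)\,B(\alpha,\tfrac12)\,B(1-\alpha,\tfrac12)=2\pi
\]
for $\alpha<\frac12$. The case $\alpha=\frac12$ follows by continuity.

Since $N(\omega_k)=N(\omega_{-k})$, the substitution $t=z^n$ gives, with our factor $n/2$,
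\begin{equation}\label{area}
N(\omega)=\int_{\mathbb C}\frac{|t|^{2\alpha-2}}{|t^2-2bt+1|}\,\frac i2\,dt\wedge d\bar t .
\end{equation}
This integral is invariant under $b\mapsto\bar b$ and under $b\mapsto-b$.

Let first $\varepsilon=1$ and $b>1$. The Schwarz--Christoffel map $\int t^{\alpha-1}(t^2-2bt+1)^{-1/2}dt$ sends the upper half-plane onto a right trapezoid with angle $\pi\alpha$ at the image of $0$. Its parallel sides are the images of $[0,r]$ and $[r^{-1},\infty]$, of lengths $Q_\alpha$ and $Q_{1-\alpha}$. Its height is therefore $f$; for $\alpha=\frac12$ this holds by continuity. The integral \eqref{area} is twice its area, so $N(\omega)=fg$. The height is also the length of the image of $[r,r^{-1}]$. Substituting $1/t=r\cos^2\phi+r^{-1}\sin^2\phi$ there gives Laplace's integral
\begin{equation}\label{laplace}
f=2\int_0^{\pi/2}(r\cos^2\phi+r^{-1}\sin^2\phi)^{-\alpha}\,d\phi\qquad(\varepsilon=1).
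\end{equation}

Next let $b=(r+r^{-1})/2$, where $r$ ranges over the plane slit along $(-\infty,0]$ and $[1,\infty)$. The functions $f$ and $g$ for $\varepsilon=1$ are holomorphic on this simply connected domain. By \eqref{PF}, $\omega=f\xi_1+g\xi_2$ for classes $\xi_1,\xi_2$ with constant periods. For $0<r<1$ we know that $N(\omega)=fg$, and $f^2,fg,g^2$ are linearly independent. Hence $N(\xi_1)=N(\xi_2)=0$ and $\Re\langle\xi_1,\xi_2\rangle=\frac12$. Invariance under $b\mapsto\bar b$ shows that $\langle\xi_1,\xi_2\rangle$ is real. Thus
\begin{equation}\label{herm}
N(\omega)=\Re(f\bar g).
\end{equation}
(Expressions of this type are known from conical hyperbolic metrics \cite{ASVV}.)

For $\alpha<\frac12$ the right side equals $\tan(\pi\alpha)(|Q_\alpha|^2-|Q_{1-\alpha}|^2)$. Its value for $\varepsilon=1$ at $-ir$ is therefore its value for $\varepsilon=-1$ at $r$. By continuity the same is true for $\alpha=\frac12$. So \eqref{herm} holds for both signs of $\varepsilon$ and for all complex $c$ near the real range. Applying $(x_1+x_2\partial_c)(\bar x_1+\bar x_2\partial_{\bar c})$ to it completes the proof. \qed

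\subsection{Proof of Lemma~\ref{mono}}

By \eqref{leg}, both $(Z,y)=(U,f)$ and $(Z,y)=(V,g)$ satisfy the Riccati equation
\begin{equation}\label{ric}
\dot Z=\alpha-\frac{L(y)^2}{\alpha}=\alpha\,\frac{2cZ-Z^2-\varepsilon}{c^2-\varepsilon}.
\end{equation}

\emph{The case $\varepsilon=1$.} Differentiating under the integral signs in \eqref{laplace} and \eqref{Q} gives
\[
|L(f)|<\alpha<L(g).
\]
Hence $\dot U>0>\dot V$ and $V<c-S=r$. As $r\to1$ we have $f\to\pi$, $L(f)\to0$, and $g\to\infty$. So $U\to1$, and $U-V=2\pi/(\alpha fg)\to0$. As $r\to0$, \eqref{series} shows that $L(g_1)-\alpha_1$ is asymptotic to a positive multiple of $r^{1-2\alpha_1}$. Therefore
\[
V_1=r-S\,(L(g_1)-\alpha_1)/\alpha_1\to-\infty .
\]
This proves (i). Near $r=1$ we have $L(f_0)<L(g_1)$ and $L(f_1)<L(g_0)$, which gives (iii) by \eqref{L}.

\emph{The case $\varepsilon=-1$.} By \eqref{area}, $fg$ is even in $c$. So at $c=0$ we have $U=-V=\pi/(\alpha fg)>0$, that is, $L(f)<0<L(g)$. This gives (iii). Still at $c=0$, where $r=1$, we have $Q_{5/6}>6/5$ and
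\[
Q_{1/6}=\int_0^1\frac{u^{-5/6}\,du}{\sqrt{1-u^2}}
<6+\int_0^1\Bigl(\frac1{\sqrt{1-u^2}}-1\Bigr)\frac{du}u=6+\log2<6.7 .
\]
Thus $f_1g_1<(6.7^2-1.2^2)/\sqrt3<8\pi$, and so $U_1(0)=-V_1(0)>3/4$.

Now let $c\ge0$. By \eqref{ric}, $\dot Z>0$ whenever $0\le Z<1$. Hence $U_0>0$ and $U_1>3/4$ throughout. As long as $V_1\le-1/\sqrt2$, we have $1+2cV_1-V_1^2\le\frac12-\sqrt2\,c$. During that time $\dot V_1\le\frac1{12}$, and $\dot V_1\le0$ once $c\ge1/\sqrt8$. Consequently
\[
V_1<-\frac34+\frac1{12\sqrt8}<-\frac1{\sqrt2},
\]
and $V_1$ never reaches $-1/\sqrt2$. Finally, $V_0=-2S\,L(\sqrt S\,g_0)$ is negative, because the integrand in
\[
\sqrt S\,g_0=\sqrt2\int_0^1\sqrt{\frac{1+r^2}{1+r^2u}}\;\frac{du}{\sqrt{u(1-u)}}
\]
has positive derivative in $r$. This proves (ii). \qed

\subsection{The five constants}\label{const}

By Section~4 and \eqref{L}, each constant is the unique zero of one of the functions
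\[
\delta=L(f_0)-L(g_1),\qquad E\ \ (\text{where }V_1<0),\qquad V_1+1 .
\]
One change of sign therefore locates it. These functions involve only logarithmic derivatives. Up to constant factors, \eqref{series} gives
\begin{align*}
f_0&\propto\sqrt r\,\sum_{l\ge0}\binom{2l}{l}^2\Bigl(\frac{\varepsilon r^2}{16}\Bigr)^l
\Bigl(\log\frac4r-\sum_{m=1}^l\frac1{m(2m-1)}\Bigr),\qquad g_0\propto\sqrt r\,F_{1/2},\\
f_1&\propto r^{\alpha_1}F_{\alpha_1}-\kappa\,r^{1-\alpha_1}F_{1-\alpha_1},\qquad
g_1\propto r^{\alpha_1}F_{\alpha_1}+\kappa\,r^{1-\alpha_1}F_{1-\alpha_1}.
\end{align*}
Here $\kappa=B(1-\alpha_1,\frac12)/B(\alpha_1,\frac12)$ is $0.3075099339\ldots$ for $n=3$ and $0.4569465810\ldots$ for $n=4$. In each series the coefficients of $(\varepsilon r^2)^l$ are positive and decreasing, and $r^2<0.14$ at all the arguments below. The terms with $l>15$ affect no entry of the following table by as much as $10^{-9}$. The values are rounded to two significant digits.
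\[
\begin{array}{ll|lr|lr}
&\text{function}&a&\text{value}&a&\text{value}\\ \hline
\text{H},\ a_1&\delta&0.497005&3.3\cdot10^{-6}&0.497015&-3.4\cdot10^{-6}\\
\text{H},\ a_2&E&0.714785&-6.4\cdot10^{-5}&0.714795&2.5\cdot10^{-5}\\
\text{rPD},\ a_1&\delta&0.4947215&5.6\cdot10^{-7}&0.4947225&-1.2\cdot10^{-7}\\
\text{tP},\ a_1&V_1+1&7.402835&5.2\cdot10^{-7}&7.402845&-4.1\cdot10^{-7}\\
\text{tP},\ a_2&\delta&28.77825&-1.6\cdot10^{-7}&28.77835&5.7\cdot10^{-8}
\end{array}
\]
In the second row $V_1\approx-0.62$ is negative, as required. This gives all the digits stated in the Main Theorems, and with them the inequalities $a_1<a_2$ used in Section~4.

\end{document}
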